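\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hy}{\mathcal{H}}

\title{Cubulations with minimal Roller boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevo and Sageev identified a subset $B(X)$ of the Roller boundary $\partial X$ of a CAT(0) cube complex which models the Poisson boundary. Levcovitz showed that a $2$--dimensional irreducible complex with straight links, carrying a geometric action without core carrier reflections, can be replaced by one for which $\partial X=B(X)$. We prove that such a replacement exists for every geometric action on an essential irreducible CAT(0) cube complex, with no hypothesis on the dimension, the links or the action. It follows that a cocompactly cubulated group which is not virtually cyclic has a cocompact cubulation with minimal Roller boundary exactly when it is acylindrically hyperbolic. We also show, by a $2$--dimensional example, that an increase in dimension cannot always be avoided.
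\end{abstract}

\maketitle

\section{Introduction}

A group acting on a CAT(0) cube complex $X$ also acts on its Roller boundary $\partial X$, the space of ultrafilters on the halfspaces of $X$ which do not come from vertices \cite{Rol}. This boundary is read directly from the combinatorics of $X$, but it is often too large for the purposes of dynamics. Nevo--Sageev \cite{NS} therefore pass to the closure, $B(X)$, of the set of non-terminating ultrafilters. When a group acts geometrically and $X$ is essential, irreducible and non-Euclidean, they prove that $B(X)$ is a minimal, strongly proximal model of the Poisson boundary. See \cite{FLM} for more general actions.

Levcovitz \cite{Lev} characterized the complexes with $\partial X=B(X)$, and showed that the equality can sometimes be achieved by changing the complex. Suppose that $X$ is irreducible and $2$--dimensional, that it has straight links, and that $G$ acts geometrically and without core carrier reflections. Then \cite[Theorem 2]{Lev} produces, by collapsing hyperplanes, a geometric action of $G$ on a $2$--dimensional complex $\bar X$ with straight links such that $\partial\bar X=B(\bar X)$. We know of no later extension of this result. In this article we remove the hypotheses on dimension, links and reflections.

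\begin{introtheorem}[Theorem \ref{thm_main}]\label{intro_main}
Let $G$ act geometrically on an essential, irreducible CAT(0) cube complex $X$. Then $G$ acts geometrically on an essential, irreducible CAT(0) cube complex $\bar X$ such that $\partial\bar X=B(\bar X)$. Moreover, there is a $G$--equivariant quasi-isometry from $X$ to $\bar X$.
\end{introtheorem}

Every geometric action has an essential core, and irreducibility of this core turns out to be necessary. So Theorem \ref{intro_main} determines which groups have a cubulation of this kind.

\begin{introtheorem}[Corollary \ref{cor_groups}]\label{intro_groups}
Let $G$ act geometrically on some CAT(0) cube complex, and suppose $G$ is not virtually cyclic. The following are equivalent:
\begin{enumerate}
\item $G$ is acylindrically hyperbolic.
\item $G$ acts geometrically on a CAT(0) cube complex $X$ with $\partial X=B(X)$.
\item $G$ acts geometrically on a CAT(0) cube complex $X$ so that every $G$--orbit in $\partial X$ is dense.
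\end{enumerate}
\end{introtheorem}

Unlike collapsing, our construction can raise the dimension, and we do not claim that it preserves straight links. One would like to have Theorem \ref{intro_main} with $\dim\bar X=\dim X$. That statement is false. In particular, the hypothesis on reflections in \cite[Theorem 2]{Lev} cannot be dropped if one insists on dimension two.

\begin{introtheorem}[Theorem \ref{thm_example}]\label{intro_example}
There is a group $G$ acting geometrically on a $2$--dimensional, irreducible CAT(0) cube complex with straight links, such that $\partial Y\neq B(Y)$ for every CAT(0) cube complex $Y$ of dimension at most $2$ on which $G$ acts geometrically.
\end{introtheorem}

We do not know whether $\dim\bar X$ can be bounded in terms of $\dim X$.

To recognize that $\partial\bar X=B(\bar X)$ we sharpen the characterization in \cite[Theorem 1]{Lev}. A cage is a set of halfspaces whose positive carriers have a common vertex, and we call it \emph{long} if their positive carriers have unbounded intersection. Long cages take over the role of the tight cages of \cite{Lev}, and they do so without the assumption of straight links.

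\begin{introtheorem}[Theorem \ref{thm_char}]\label{intro_char}
Let $X$ be an essential, locally finite, cocompact CAT(0) cube complex. Then $\partial X=B(X)$ if and only if the intersection of the halfspaces in each long cage contains a halfspace.
\end{introtheorem}

We briefly describe the proof of Theorem \ref{intro_main}. Rather than deleting hyperplanes, we join them. If a hyperplane $\hat h$ and a distant hyperplane $\hat k$ are declared to form a single wall, then the vertices beyond $\hat k$ change sides. By joining hyperplanes near a base vertex to hyperplanes placed along one long, generic, contracting path, we arrange that points of this path lie on any prescribed sides of the walls near the base vertex. This puts halfspaces into the cages that lacked them. The difficulty is that joining creates new crossings, and so new long cages. We deal with these in advance, by prescribing every choice of sides that is consistent up to an error $r$. The key point (Proposition \ref{prop_compatible}) is that the error introduced by the joining itself depends only on how contracting the path is. It does not depend on the number of choices prescribed.

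Other work has changed cubulations for related purposes. Panel collapse \cite{HT} makes a cubulation hyperplane-essential, and in the irreducible case any two transverse halfspaces then contain a common halfspace \cite{Hag}; see also \cite{BF}. This does not give $\partial X=B(X)$, as the complex in Theorem \ref{intro_example} is already hyperplane-essential. For hyperbolic groups, Fioravanti--Hagen \cite{FH} assemble new walls from pieces of crossing hyperplanes, using separability. Our walls are unions of entire hyperplanes and need neither hyperbolicity nor separability. Our estimates follow the pattern of Behrstock's inequality \cite{Beh} and the projection axioms of \cite{BBF}.

The article is organized as follows. Section \ref{sec_background} collects background material, and Theorem \ref{intro_char} is proved in Section \ref{sec_cages}. The generic path is found in Section \ref{sec_tubes} and is used in Section \ref{sec_joining} to build $\bar X$. Section \ref{sec_main} examines the long cages of $\bar X$ and proves Theorems \ref{intro_main} and \ref{intro_groups}. The last section contains the example.

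\section{Background}\label{sec_background}

\subsection{CAT(0) cube complexes}

We follow the notation of \cite{Lev} and refer to \cite{CS,Rol} for the basic theory. Subcomplexes and halfspaces of a CAT(0) cube complex $X$ are identified with their vertex sets, and $d$ is the path metric of the $1$--skeleton. The symbol $\subset$ allows equality. An action is \emph{geometric} if it is a proper, cocompact action by cubical automorphisms. In that case $X$ is locally finite and finite-dimensional.

A halfspace $h$ has complement $h^*$ and hyperplane $\hat h$. Its \emph{positive carrier} $\C^+(h)$ is the set of vertices of $h$ with a neighbor in $h^*$, and the \emph{carrier} of $\hat h$ is $\C(\hat h)=\C^+(h)\cup\C^+(h^*)$. If $k\subsetneq h$, then $k$ misses $\C^+(h)$. A hyperplane \emph{crosses} a set of vertices if it separates two of them. A halfspace $h$ is \emph{deep} if it has vertices arbitrarily far from $h^*$, and $X$ is \emph{essential} if all halfspaces are deep. The complex is \emph{irreducible} if it is not a nontrivial product, and \emph{cocompact} if $\operatorname{Aut}(X)$ acts cocompactly.

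\subsubsection{Convexity}

We write $[x,y]$ for the set of vertices on geodesics from $x$ to $y$. Halfspaces, carriers, positive carriers and the sets $[x,y]$ are convex. We use the following standard facts about a nonempty convex set $C$.
\begin{itemize}
\item A hyperplane that crosses $C$ is dual to an edge of $C$.
\item Each vertex $x$ has a nearest vertex in $C$, its \emph{gate}, which lies in $[x,y]$ for all $y\in C$. A hyperplane separates $x$ from its gate if and only if it separates $x$ from $C$.
\item The union of the cubes meeting $C$ is convex. Repeating this operation $r$ times gives a convex set $C^{+r}$, which contains the $r$--neighborhood of $C$ and lies in its $(r\dim X)$--neighborhood.
\end{itemize}
We also use Helly's property: finitely many pairwise intersecting convex sets have a common vertex.

\subsubsection{Strong separation}

Two disjoint halfspaces $u,v$ with $u\ne v^*$ are \emph{strongly separated} if no hyperplane crosses both \cite{BC}. This property passes to smaller halfspaces. All vertices of $v$ then have the same gate in $u$, which we denote by $b(u,v)$. Hence
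\begin{equation}\label{eq_bridge}
\text{every convex set that meets both $u$ and $v$ contains $b(u,v)$.}
\end{equation}
We call two hyperplanes \emph{close} if some hyperplane intersects both. This includes the cases where they are equal or intersect. Hyperplanes that are not close bound strongly separated halfspaces.

\begin{lemma}\label{lem_supply}
Let $G$ act cocompactly on an essential, irreducible, locally finite CAT(0) cube complex which has an unbounded hyperplane.
\begin{enumerate}
\item Given halfspaces $u$ and $v$, there is $g\in G$ with $gv\subset u$.
\item Every halfspace $u$ contains arbitrarily many halfspaces that are strongly separated from one another and from $u^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Corollary 4.9]{CS}, $G$ fixes no point of the visual boundary. So the following three results of \cite[Section 1.2]{CS} apply. Every halfspace $h$ has a translate inside $h^*$. If $k\subset h$, then $h$ has a translate inside $k$. There is a pair $p,q$ of strongly separated halfspaces.

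The first two results give (1) whenever $\hat u$ and $\hat v$ are disjoint or equal. Every hyperplane is disjoint from one of the disjoint hyperplanes $\hat p,\hat q$, so the general case follows by transitivity.

Moving $q^*$ into a given halfspace $h$, we find a halfspace $h'\subset h$ strongly separated from $h^*$. Take $\hat h$ unbounded. The stabilizer of $h$ acts cocompactly on $\C^+(h^*)$, so $b(h^*,h')$ has infinitely many translates under it. The corresponding translates of $h'$ are pairwise disjoint, as their gates in $h^*$ differ. Inside each of them choose a halfspace strongly separated from its complement. Moving $h$ into $u$ gives (2).
\end{proof}

\subsubsection{Rank rigidity}\label{sss_rank}

Let an infinite group $G$ act geometrically on an essential complex $X$. By \cite[Theorem 6.3]{CS}, $X$ is irreducible if and only if $G$ contains a contracting isometry. This happens if and only if $G$ is virtually cyclic or acylindrically hyperbolic; see \cite[Section 6]{Gen}. A contracting axis is a Morse line, and a product of two unbounded complexes has no Morse line. So whether $X$ is irreducible depends only on the quasi-isometry type of $G$.

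\subsection{The Roller and $B(X)$ boundaries}

An \emph{orientation} is a choice of one halfspace for each hyperplane. It is an \emph{ultrafilter} if the chosen halfspaces pairwise intersect. The ultrafilters form a compact space $\U(X)$, with a basis consisting of the sets of ultrafilters that contain a given finite set of halfspaces. Each vertex $v$ gives the ultrafilter $\alpha_v$ of halfspaces containing it. For locally finite $X$ the vertices form a dense set of isolated points, and their complement is the \emph{Roller boundary} $\partial X$. An ultrafilter is \emph{non-terminating} if each of its members properly contains another, and $B(X)\subset\partial X$ is the closure of the set of these.

Suppose $G$ acts geometrically on an unbounded complex $Y$. The \emph{essential core} $Z$ of $Y$ is the complex dual to the hyperplanes of $Y$ with two deep halfspaces. It is essential, and $G$ acts geometrically on it \cite[Proposition 3.5]{CS}.

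\begin{lemma}\label{lem_core}
If $\partial Y=B(Y)$, then $\partial Z=B(Z)$. If $G$ acts minimally on $\partial Y$, then it acts minimally on $\partial Z$.
\end{lemma}

\begin{proof}
The restriction map $\U(Y)\to\U(Z)$ is continuous, equivariant and onto, and takes vertices to vertices. So each point of $\partial Z$ has a preimage in $\partial Y$, which gives the second claim. For the first, let $\alpha\in\U(Y)$ be non-terminating. All its members are deep. If $k\subsetneq h$ are members and $h^*$ is deep, then $k^*$ is deep too. Thus the restriction of $\alpha$ is non-terminating.
\end{proof}

\subsection{Spaces with walls}

A \emph{wall} on a set $V$ is a partition of $V$ into two nonempty \emph{sides}. A family of walls, of which only finitely many separate any two points, has a dual CAT(0) cube complex \cite{Sag,CN,Nica}. Its vertices are the choices of pairwise intersecting sides, one for each wall, that differ in finitely many walls from the choice made by a point of $V$. Its halfspaces correspond to the sides, and the correspondence respects inclusion and disjointness. The next lemma is a version of Sageev's cocompactness argument; compare \cite{HrW}.

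\begin{lemma}\label{lem_walls}
Let $G$ act geometrically on $X$, and let $V$ be a nonempty invariant set of vertices with an invariant family of walls. Suppose that:
\begin{enumerate}
\item The number of walls separating $x,y\in V$ is finite, and tends to infinity with $d(x,y)$.
\item There is $\kappa$ such that, for each side $A$ and all $x,y\in A$, the set $[x,y]$ lies in the $\kappa$--neighborhood of $A$.
\end{enumerate}
Then $G$ acts geometrically on the dual cube complex.
\end{lemma}

\begin{proof}
Let $z$ lie in the convex hull of a side $A$, and let $y\in A$ be nearest to $z$. Suppose $h_1\supsetneq\dots\supsetneq h_n$ contain $y$ but not $z$. There is $y'\in A\setminus h_1$, and the median $\mu$ of $y,y',z$ is outside $h_1$. So $d(z,y)\le d(z,\mu)+\kappa\le d(z,y)-n+\kappa$, and $n\le\kappa$. By Dilworth's theorem, $d(z,A)\le\kappa\dim X$.

Let $\tau$ be a vertex of the dual complex and fix $y\in V$. All but finitely many sides in $\tau$ contain $y$. The hulls of the remaining ones intersect in a nonempty convex set $C$. Let $x$ be the gate of $y$ in $C$. By Helly's property the hull of every side in $\tau$ meets $C$, so all these hulls contain $x$. Choose $v\in V$ nearest to $x$. Every wall on which $\tau$ and $v$ disagree separates $v$ from a point of $V$ at uniformly bounded distance, and the number of such walls is uniformly bounded. So $\tau$ is uniformly close to $v$ in the dual complex, and each $v$ arises from only finitely many $\tau$. Together with (1), this shows that the dual complex is locally finite and that the action is proper and cocompact.
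\end{proof}

\section{Long Cages}\label{sec_cages}

\begin{definition}[Long cage]
A \emph{cage} is a nonempty finite set $K$ of halfspaces such that $\bigcap_{k\in K}\C^+(k)\ne\emptyset$. It is \emph{long} if this intersection is unbounded. We write $\bigcap K$ for $\bigcap_{k\in K}k$.
\end{definition}

If a carrier $\C(\hat h)$ lies in $\bigcap K$, then so does one of the halfspaces of $\hat h$. Indeed, a vertex $v\in\bigcap_{k\in K}\C^+(k)$ is on the same side of $\hat h$ as every $k^*$, and we may take the other side.

\begin{theorem}\label{thm_char}
Let $X$ be an essential, locally finite, cocompact CAT(0) cube complex. The following are equivalent:
\begin{enumerate}
\item $\partial X=B(X)$.
\item For every long cage $K$, the set $\bigcap K$ contains a halfspace.
\item Every unbounded intersection of finitely many halfspaces contains a halfspace.
\end{enumerate}
\end{theorem}

\begin{proof}
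Assume (1). By \cite[Theorem 1]{Lev}, $\bigcap K$ contains a hyperplane whenever the cage $K$ is a subset of an ultrafilter in $\partial X$. By compactness this applies to every long cage, so (2) holds.

Assume (3). A basic neighborhood of a point of $\partial X$ contains infinitely many vertices, so it contains a halfspace $u_0$. List the hyperplanes as $\hat h_1,\hat h_2,\dots$. Given $u_{n-1}$, one of $u_{n-1}\cap h_n$ and $u_{n-1}\cap h_n^*$ is unbounded, and so properly contains a halfspace $u_n$. The halfspaces containing some $u_n$ form a non-terminating ultrafilter in the given neighborhood. So (1) holds.

Now assume (2). Then $X$ is irreducible. For if $X=X_1\times X_2$ is a nontrivial product, then $X_2$ is unbounded, and a fiber $\{v\}\times X_2$ is the intersection of a long cage but contains no halfspace.

Let $U$ be an unbounded intersection of finitely many halfspaces, and let $C$ be a finite convex set crossed by all their hyperplanes. Infinitely many vertices of $U$ have the same gate $v\in C$. The set of all vertices with gate $v$ is then contained in $U$. It equals $\bigcap K$, where $K$ is the cage of halfspaces that contain $v$ and are dual to edges of $C$ at $v$. We find a halfspace in the unbounded set $\bigcap K$.

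Infinitely many hyperplanes cross $\bigcap K$. If all hyperplanes of $X$ are bounded, one of these is disjoint from every $\hat k$ with $k\in K$. Its carrier lies in $\bigcap K$ and we are done. So we may assume that Lemma \ref{lem_supply} applies.

Choose distinct vertices $y_j=z_jy_1$ in $\bigcap K$, with $z_j\in\operatorname{Aut}(X)$. If $d(y_j,k^*)$ is bounded along a subsequence, then $z_j^{-1}k$ takes finitely many values along it. After passing to a subsequence and replacing $z_j$ by $z_jz_1^{-1}$, we may write $K=K'\sqcup K''$, where every $z_j$ preserves every member of $K'$, and $d(y_j,k^*)\to\infty$ for $k\in K''$. The vertices $z_jv$ show that $K'$ is empty or a long cage. In either case there is a halfspace $u$ contained in every member of $K'$.

Choose $|K''|+1$ pairwise strongly separated halfspaces $u_i\subset u$. For large $j$, none of the vertices $z_jb(u_i,u_{i'})$ lies in $k^*$ for any $k\in K''$. By \eqref{eq_bridge}, each such $k^*$ meets at most one of the $z_ju_i$. So some $z_ju_i$ lies in $\bigcap K$.
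\end{proof}

\section{Tubes}\label{sec_tubes}

In this section $G$ acts geometrically on an essential, irreducible complex $X$ that has an unbounded hyperplane.

\subsection{The finite radical}

The following two lemmas are cubical forms of known facts about acylindrically hyperbolic groups \cite{DGO,AD}.

\begin{lemma}\label{lem_triple}
Let $u_1,u_2,u_3$ be pairwise strongly separated halfspaces. Only finitely many $g\in G$ satisfy $gu_i\cap u_i\neq\emptyset$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of medians of triples in $u_1\times u_2\times u_3$. A hyperplane crossing $Z$ must cross some $u_i$. It then crosses neither of the other two, and so must separate them. There are finitely many such hyperplanes, so $Z$ is finite. Each $g$ as in the statement satisfies $gZ\cap Z\ne\emptyset$.
\end{proof}

\begin{lemma}\label{lem_radical}
The group $G$ has a largest finite normal subgroup $R$. If $g\notin R$, then every halfspace contains a halfspace $v$ with $gv\cap v=\emptyset$.
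\end{lemma}

\begin{proof}
Let $R_u$ be the set of $g\in G$ such that $gv\cap v\neq\emptyset$ for all halfspaces $v\subset u$. It is finite by Lemmas \ref{lem_supply} and \ref{lem_triple}. We have $R_{gu}=gR_ug^{-1}$, and $R_u\subset R_v$ when $v\subset u$. By Lemma \ref{lem_supply}(1) all these sets have the same size, so $R_u=R_v$ when $v\subset u$. Given $u$, take strongly separated $u_1,u_2\subset u$. As $u_1\subset u_2^*$ and $u_2\subset u_1^*$, each of $u_1,u_1^*,u_2,u_2^*$ gives the set $R_u$. Every halfspace is comparable with one of these four. Hence $R=R_u$ does not depend on $u$, and is invariant under conjugation.

An element with finite conjugacy class has a cocompact centralizer, and so moves all vertices a bounded distance. Conversely, an element of bounded displacement lies in $R$, since $X$ is essential. Thus $R$ is the subgroup of elements of bounded displacement, and it contains every finite normal subgroup.
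\end{proof}

\emph{From here until Theorem \ref{thm_main} we assume that $R$ is trivial.} Fix a halfspace $c$ and a vertex $o\in\C^+(c)$.

\begin{lemma}\label{lem_alphabet}
There is a finite set $\A\subset G$ with at least two elements such that:
\begin{enumerate}
\item The halfspaces $sc$, for $s\in\A$, are pairwise disjoint and are strongly separated from $c^*$.
\item For every $g\neq1$ there is $s\in\A$ with $gsc\cap sc=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u_0,u_1,u_2,u_3\subset c$ strongly separated from each other and from $c^*$. Finitely many $g\ne1$ satisfy $gu_i\cap u_i\neq\emptyset$ for $i=1,2,3$. For these $g$, Lemmas \ref{lem_supply} and \ref{lem_radical} give pairwise disjoint halfspaces $u_g\subset u_0$ with $gu_g\cap u_g=\emptyset$. For each of the halfspaces $u_1,u_2,u_3$ and $u_g$, put in $\A$ one element that moves $c$ into it.
\end{proof}

Fix an integer $L\ge1$ which bounds $d(o,so)$ and $d(so,b(sc,c^*))$ for all $s\in\A$.

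\subsection{Tubes and heights}

\begin{definition}[Tube]
Let $w=s_1\cdots s_M$ be a word in $\A$. For $0\le i\le M$ put $w_i=s_1\cdots s_i$, $c_i=w_ic$ and $x_i=w_io$. The \emph{tube} of $w$ is $\gamma=\{x_0,\dots,x_M\}$. The \emph{height} $\pi(x)$ of a vertex is the number of $i\ge1$ with $x\in c_i$. The height $\pi(\hat h)$ of a hyperplane is the maximum of $\pi$ on $\C(\hat h)$.
\end{definition}

We have $c_0\supset c_1\supset\dots\supset c_M$, and $c_i$ is strongly separated from $c_{i-1}^*$. Put $b_i=b(c_i,c_{i-1}^*)$. Then $\pi(x_i)=\pi(\hat c_i)=i$, and both $d(x_{i-1},x_i)$ and $d(x_i,b_i)$ are at most $L$. Distinct words of equal length give disjoint translates of $c$, so they represent distinct elements of $G$.

\begin{lemma}\label{lem_height}
Heights have the following properties.
\begin{enumerate}
\item $\pi$ is $1$--Lipschitz, and the preimage of an interval is convex.
\item On $\C(\hat h)$ the function $\pi$ takes values in $\{\pi(\hat h)-1,\pi(\hat h)\}$. If $\hat h$ separates $x$ from $y$, one of these values lies between $\pi(x)$ and $\pi(y)$, inclusive. The heights of close hyperplanes differ by at most $2$.
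\item If $\pi(x)+2\le i\le\pi(y)$, then $b_i\in[x,y]$.
\item If $z\in[x_i,x_j]$, then $d(z,x_{\pi(z)})\le4L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear, and (3) follows from \eqref{eq_bridge}. No hyperplane intersects both $\hat c_{i-1}$ and $\hat c_i$, which gives the first statement of (2). The second then follows from (1). The third holds because intersecting hyperplanes have a common vertex in their carriers.

For (4), put $t=\pi(z)$. A hyperplane separating $z$ from $x_t$ also separates $x_t$ from $x_i$ or from $x_j$. So it separates $x_l$ from $x_{l+1}$ for some $l$. Its carrier has a vertex of height $t$ and a vertex of height $l$ or $l+1$, so $t-2\le l\le t+1$. There are at most $4L$ such hyperplanes.
\end{proof}

We now show that a random tube has only short overlaps with its translates. Matching estimates of this kind are common in the study of random walks; see for instance \cite{MS}. What matters for us is that $L$ stays fixed as $M$ grows.

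\begin{proposition}\label{prop_generic}
For all large $M$ there is a word of length $M$ such that, for every $g\ne1$, the set $\pi(g\gamma)$ has diameter at most $\lambda=30L\lceil\sqrt M\rceil+2$.
\end{proposition}

\begin{proof}
Put $\ell=\lceil\sqrt M\rceil$ and $\Omega=\{f\in G: d(o,fo)\le5L\}$, a finite symmetric set. Choose the letters of $w$ independently and uniformly, and consider two events.
\begin{itemize}
\item[(I)] There are indices $t,p,p'$ and $f,f'\in\Omega$ such that $w_t^{-1}w_{t+\ell}=fw_p^{-1}w_{p'}f'$, and the interval with endpoints $p,p'$ is disjoint from $[t,t+\ell]$.
\item[(II)] There are indices $t,p$ and $f\in\Omega$ such that $g=w_tfw_p^{-1}\ne1$ and $gc_{\tau+\ell}\cap c_{\tau+\ell}\ne\emptyset$, where $\tau=\max(t,p)\le M-\ell$.
\end{itemize}
In (I) the two sides of the equation depend on disjoint sets of letters. So (I) has probability at most $(M+1)^3|\Omega|^2|\A|^{-\ell}$. In (II), the element $g$ is determined by the first $\tau$ letters. Given the first $i\ge\tau$ letters, Lemma \ref{lem_alphabet}(2) applied to $w_i^{-1}gw_i$ shows that $gc_{i+1}\cap c_{i+1}=\emptyset$ with probability at least $1/|\A|$. So (II) has probability at most $(M+1)^2|\Omega|(1-1/|\A|)^\ell$. Both bounds tend to $0$, and we fix a word for which neither event occurs.

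Suppose $g\ne1$ and $\pi(gx_j)-\pi(gx_i)\ge\lambda$. Put $J=30L$ and $t_n=\pi(gx_i)+2+n\ell$ for $0\le n\le J$. By Lemma \ref{lem_height}(3), $b_{t_n}\in[gx_i,gx_j]$. By Lemma \ref{lem_height}(4) there is $p_n$ with $d(x_{t_n},gx_{p_n})\le5L$. Thus $f_n=w_{t_n}^{-1}gw_{p_n}$ lies in $\Omega$, and
\[w_{t_n}^{-1}w_{t_{n+1}}=f_nw_{p_n}^{-1}w_{p_{n+1}}f_{n+1}^{-1}.\]
As (I) fails, the interval with endpoints $p_n,p_{n+1}$ meets $[t_n,t_{n+1}]$. Its length is at most $d(x_{p_n},x_{p_{n+1}})\le L\ell+10L\le11L\ell$. Hence $|p_n-t_n|\le12L\ell$ for all $n$.

With $\tau=\max(t_0,p_0)$ we get $\tau+\ell\le t_0+13L\ell$. On the other hand $p_J\ge t_0+18L\ell$ and $\pi(gx_{p_J})\ge t_J-5L\ge t_0+25L\ell$. So $gx_{p_J}\in gc_{\tau+\ell}\cap c_{\tau+\ell}$. Since $g=w_{t_0}f_0w_{p_0}^{-1}$, event (II) occurs. This is a contradiction.
\end{proof}

\section{Joining Hyperplanes}\label{sec_joining}

\subsection{The new walls}

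Let $R_1$ be an integer such that the $R_1$--ball about $o$ meets every orbit of vertices. Put
\[r=7L,\qquad R_0=R_1+r\dim X,\qquad N=R_0+10,\qquad\rho=(N+1)L.\]
None of these constants depends on the word $w$.

\begin{definition}[Compatible halfspaces]
Halfspaces $a,a'$ are \emph{compatible} if $a^{+r}$ meets $(a')^{+r}$. An orientation $\sigma$ is \emph{centered} at a vertex $y$ if $y\in a^{+r}$ for every $a\in\sigma$.
\end{definition}

Any two members of a centered orientation are compatible. The orientations centered at $y$ are obtained from $\alpha_y$ by reversing any subset of a certain finite set of hyperplanes. Each of these hyperplanes is dual to an edge in the $(r\dim X)$--ball about $y$.

\begin{lemma}\label{lem_itinerary}
There is $m_0$ such that, for every word $w$ of length greater than $N$, there are centered orientations $\sigma_0,\dots,\sigma_m$ with $m\le m_0$ and the following properties.
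\begin{enumerate}
\item $\sigma_0=\alpha_{b_N}$, and every orientation centered in the $R_1$--ball about $o$ occurs in the sequence.
\item $\sigma_{j-1}$ and $\sigma_j$ differ on exactly one hyperplane $\hat h_j$.
\item Each $\hat h_j$ separates $o$ from $b_N$, or is dual to an edge in the $R_0$--ball about $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the ultrafilters $\alpha_y$ along a geodesic from $b_N$ to $o$, which has length at most $\rho$. Continue along a fixed path in the $R_1$--ball that visits all its vertices. At each vertex $y$ of this path, run through the orientations centered at $y$, reversing one hyperplane at a time, and return to $\alpha_y$.
\end{proof}

Set $E=\lambda+\rho+L+3$ and $D=100E$. As $\lambda=O(\sqrt M)$, we can fix $M\ge(m_0+1)D$ and a word $w$ as in Proposition \ref{prop_generic}. We also fix a sequence as in Lemma \ref{lem_itinerary}, and put
\[F=\{\hat h_1,\dots,\hat h_m\},\qquad\hat k_j=\hat c_{jD},\qquad S=F\cup\{\hat k_1,\dots,\hat k_m\}.\]
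Each member of $F$ is dual to an edge in the $\rho$--ball about $o$. Since $b_N$ is the gate of $o$ in $c_N$, no member of $F$ crosses $c_N$, and so all have height at most $N\le E$. Those that do not separate $o$ from $b_N$ have height at most $R_0+1=N-9$. The height of $\hat k_j$ differs from that of every other member of $S$ by at least $99E$.

The \emph{star} of $\hat h\in F$ consists of $\hat h$ and the $\hat k_j$ for which $\hat h_j=\hat h$. The stars partition $S$, and the heights of two members of a star differ by at least $99E$.

\begin{definition}[The new walls]
Let $\sim$ be the equivalence relation on the hyperplanes of $X$ generated by $g\hat h_j\sim g\hat k_j$, for $g\in G$ and $1\le j\le m$. Each class $W$ defines a wall on the vertex set of $X$: two vertices are on the same side if an even number of members of $W$ separate them. We let $\bar X$ be the dual cube complex.
\end{definition}

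An edge has its endpoints separated by the wall of $W$ exactly when it is dual to a member of $W$. So distinct classes give distinct walls, and we call the classes walls too.

\subsection{Routes}

For $g,g'\in G$ write $\pi_g=\pi\circ g^{-1}$ and $p(g,g')=\pi_g(g'o)$. A hyperplane is \emph{attached} to $g$ if it is close to a hyperplane whose carrier meets the $\rho$--neighborhood of $g\gamma$. In particular, the members of $gS$ and the hyperplanes $g\hat c_i$ are attached to $g$.

\begin{lemma}\label{lem_proj}
Let $g\ne g'$.
\begin{enumerate}
\item If $z$ is a hyperplane attached to $g'$, or a vertex within $\rho$ of $g'\gamma$, then $|\pi_g(z)-p(g,g')|\le E$.
\item Every vertex or hyperplane $z$ satisfies at least one of $|\pi_g(z)-p(g,g')|\le E$ and $|\pi_{g'}(z)-p(g',g)|\le E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Proposition \ref{prop_generic} and Lemma \ref{lem_height}(1),(2). For (2), let $x$ be the vertex $z$, or a vertex in the carrier of $z$. Let $y\in g'\gamma$ satisfy $\pi_{g'}(y)=\pi_{g'}(x)$. If $|\pi_g(x)-\pi_g(y)|\le1$, then $\pi_g(x)$ is within $\lambda+1$ of $p(g,g')$. Otherwise $[x,y]$ contains some $gb_i$. As $\pi_{g'}$ is constant on $[x,y]$, we get $\pi_{g'}(x)=\pi_{g'}(gb_i)$, which is within $L+\lambda$ of $p(g',g)$. Passing from $x$ to $z$ changes heights by at most $1$.
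\end{proof}

A \emph{route} is a sequence $\hat e_0,g_1,\hat e_1,\dots,g_n,\hat e_n$ with $n\ge1$, in which $\hat e_{i-1}$ and $\hat e_i$ are distinct members of the $g_i$--translate of a star, and $g_i\neq g_{i+1}$. Since the stars are disjoint, any two distinct members of a wall are joined by a route.

\begin{lemma}\label{lem_route}
Let $\hat e_0,g_1,\dots,g_n,\hat e_n$ be a route.
\begin{enumerate}
\item If $\hat e_0$ is attached to $g\ne g_1$, then $|\pi_g(\hat e_n)-\pi_g(\hat e_0)|\le2E$.
\item $\pi_{g_i}(\hat e_j)$ is within $2E$ of $\pi_{g_i}(\hat e_i)$ for $j\ge i$, and within $2E$ of $\pi_{g_i}(\hat e_{i-1})$ for $j<i$.
\item $|\pi_{g_1}(\hat e_n)-\pi_{g_1}(\hat e_0)|\ge97E$. In particular, $\hat e_0$ and $\hat e_n$ are not close.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $n$. We have $|\pi_{g_1}(\hat e_n)-\pi_{g_1}(\hat e_1)|\le2E$. This is trivial if $n=1$, and otherwise it is the induction hypothesis for the route starting at $\hat e_1$. Also $\pi_{g_1}(\hat e_1)$ is at least $99E$ from $\pi_{g_1}(\hat e_0)$, which is within $E$ of $p(g_1,g)$. So $\pi_{g_1}(\hat e_n)$ is more than $E$ from $p(g_1,g)$. By Lemma \ref{lem_proj}(2), $\pi_g(\hat e_n)$ is within $E$ of $p(g,g_1)$. By Lemma \ref{lem_proj}(1), so is $\pi_g(\hat e_0)$. This proves (1). Applying (1) to subroutes and their reverses gives (2), and (3) follows.
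\end{proof}

\begin{lemma}\label{lem_wall_tube}
Let $W$ be a wall and let $g\in G$.
\begin{enumerate}
\item Suppose $W$ meets $gS$. Then $W\cap gS$ is the $g$--translate of a star. If $\hat e\in W\setminus gS$, then $\pi_g(\hat e)$ is within $2E$ of a value of $\pi_g$ on $W\cap gS$, and $\hat e$ does not cross the $\rho$--neighborhood of $g\gamma$.
\item Suppose $W$ misses $gS$. Then $\pi_g(W)$ has diameter at most $4E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a route with both ends in $gS$. If $g_1\ne g$, then $\pi_{g_1}$ is within $E$ of $p(g_1,g)$ at both ends, contrary to Lemma \ref{lem_route}(3). So $g_1=g$. If $n>1$, the same argument applied from $\hat e_1$ gives $g_2=g$, which is impossible. So $n=1$, and $W\cap gS$ is the translate of a star.

For $\hat e\in W\setminus gS$, take a shortest route from $W\cap gS$ to $\hat e$. Then $g_1\neq g$, and Lemma \ref{lem_route}(1) gives the claim about $\pi_g(\hat e)$. Moreover $\pi_{g_1}(\hat e)$ is at least $96E$ from $p(g_1,g)$, while $\pi_{g_1}$ is within $E$ of $p(g_1,g)$ on the $\rho$--neighborhood of $g\gamma$. Lemma \ref{lem_height}(2) completes the proof of (1).

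For (2), take a route in $W$, and note that $g_i\ne g$ for all $i$. The numbers $\pi_{g_i}(\hat e_0)$ and $\pi_{g_i}(\hat e_n)$ differ by at least $95E$, so one of them is more than $E$ from $p(g_i,g)$. Hence $p(g,g_i)$ is within $E$ of $\pi_g(\hat e_0)$ or of $\pi_g(\hat e_n)$. By Lemma \ref{lem_proj}(1), consecutive terms of the sequence
\[\pi_g(\hat e_0),\ p(g,g_1),\ \dots,\ p(g,g_n),\ \pi_g(\hat e_n)\]
differ by at most $2E$. Each term is within $E$ of the first or the last, so these two differ by at most $4E$.
\end{proof}

\subsection{The action on $\bar X$}

\begin{proposition}\label{prop_geometric}
$G$ acts geometrically on $\bar X$.
\end{proposition}

\begin{proof}
We check the two conditions of Lemma \ref{lem_walls}.

\textbf{Condition (1).} Fix vertices $x,y$. At most $d(x,y)$ walls separate them. Call a hyperplane separating $x$ from $y$ \emph{solitary} if no other member of its wall does so. Distinct solitary hyperplanes give distinct walls separating $x$ from $y$. Call $g\in G$ \emph{active} if $|\pi_g(x)-\pi_g(y)|\ge90E$. By Lemmas \ref{lem_route}(3) and \ref{lem_height}(2), a separating hyperplane which is not solitary lies in $gS$ for some active $g$.

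For each active $g$ choose $t\notin D\mathbb Z$ between $\pi_g(x)$ and $\pi_g(y)$, and more than $2E$ from both. The hyperplane $\hat e_g=g\hat c_t$ separates $x$ from $y$, is attached to $g$, and is not in $gS$. Suppose it is also attached to $g'\ne g$. Then $|t-p(g,g')|\le E$, so Lemma \ref{lem_proj}(2) puts both $\pi_{g'}(x)$ and $\pi_{g'}(y)$ within $E$ of $p(g',g)$. Thus $g'$ is not active. It follows that the hyperplanes $\hat e_g$ are solitary and distinct. So if there are $n$ solitary hyperplanes, there are at most $n$ active elements, and $d(x,y)\le n+n|S|$.

\textbf{Condition (2).} Let $x,y$ lie in a side $A$ of a wall $W$, and let $z\in[x,y]\setminus A$. A geodesic from $x$ to $y$ through $z$ crosses a member of $W$ before $z$ and another one after $z$. Join these by a route $\hat e_0,g_1,\dots,\hat e_n$. Then $z\in[x',y']$ for some $x'\in\C(\hat e_0)$ and $y'\in\C(\hat e_n)$.

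By Lemma \ref{lem_route}(2), for each $i$ three consecutive hyperplanes $g_i\hat c_t$ bound halfspaces $u_i^-\supset u_i\supset u_i^+$ such that $\C(\hat e_j)\subset(u_i^-)^*$ for $j<i$, and $\C(\hat e_j)\subset u_i^+$ for $j\ge i$. Let $i$ be the largest index with $z\in u_i$, or $0$ if there is none. Let $k$ be a halfspace that contains $z$ and misses $\C(\hat e_i)$. It contains $x'$ or $y'$.

If $x'\in k$, then $i\ge1$ and $\hat k$ crosses $u_i$. By strong separation it does not cross $(u_i^-)^*$, so $k$ contains $\C(\hat e_{i-1})$. If $y'\in k$, then $i<n$ and $\hat k$ crosses $u_{i+1}^*$. So it does not cross $u_{i+1}^+$, and $k$ contains $\C(\hat e_{i+1})$. Consecutive carriers on a route are at distance at most $\rho+ML$. Hence $d(z,\C(\hat e_i))\le2(\rho+ML)$, and $d(z,A)\le2(\rho+ML)+1$.
\end{proof}

\section{Long Cages in $\bar X$}\label{sec_main}

Let $a$ be a halfspace of $X$ and let $W$ be the wall containing $\hat a$. By Lemma \ref{lem_route}(3), no member of $W$ crosses $\C^+(a)$. We write $\bar a$ for the side of $W$ that contains $\C^+(a)$. The other side is $\overline{a^*}$. We begin by comparing $\bar a$ with $a$.

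\begin{lemma}\label{lem_sides}
Let $a$ be a halfspace and $x$ a vertex of $X$.
\begin{enumerate}
\item If $x$ lies in exactly one of $a$ and $\bar a$, there is $g\in G$ with $\hat a\in gS$ and $|\pi_g(x)-\pi_g(\hat a)|\ge96E$.
\item Suppose $\hat a\notin S$ is attached to $1$, and $|\pi(x)-\pi(\hat a)|>2E$. Then $x\in\bar a$ if and only if $x\in a$.
\item Suppose $\hat a\in F$. Let $t=\pi(x)>3E$, and suppose $|t-jD|>3E$ whenever $\hat h_j=\hat a$. Put $i=\min(m,\lfloor t/D\rfloor)$. Then $x\in\bar a$ if and only if $a\in\sigma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the wall containing $\hat a$, and let $y\in\C^+(a)$.

In (1), some $\hat e\in W$ other than $\hat a$ separates $x$ from $y$. Take $g=g_1$ in a route from $\hat a$ to $\hat e$, and apply Lemmas \ref{lem_route}(3) and \ref{lem_height}(2).

If (2) fails, then (1) gives an element $g\neq1$. As $\pi_g(\hat a)$ is within $E$ of $p(g,1)$, the number $\pi_g(x)$ is not. By Lemma \ref{lem_proj}, both $\pi(x)$ and $\pi(\hat a)$ are then within $E$ of $p(1,g)$, contrary to the hypothesis.

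For (3), Lemma \ref{lem_wall_tube}(1) shows that no member of $W$ crosses $\pi^{-1}(t)$. So we may assume $x=x_t$. Take $y$ within $\rho$ of $o$. By the same lemma, only members of the star of $\hat a$ can separate $y$ from $x_t$. The hyperplane $\hat k_j$ does so exactly when $j\le i$. Since $\hat a$ does not cross $c_N$, it does so exactly when $b_N\notin a$, that is, when $a\notin\sigma_0$. The number of $j\le i$ with $\hat h_j=\hat a$ is the number of times that $\hat a$ is reversed between $\sigma_0$ and $\sigma_i$. So the total is even exactly when $a\in\sigma_i$.
\end{proof}

The next proposition limits the new intersections created by joining.

\begin{proposition}\label{prop_compatible}
Let $\hat a$ and $\hat a'$ be distinct close hyperplanes. If $\bar a$ meets $\overline{a'}$, then $a$ and $a'$ are compatible.
\end{proposition}

\begin{proof}
Let $x\in\bar a\cap\overline{a'}$. If $x\in a\cap a'$ we are done, so assume $x\notin a$. By Lemma \ref{lem_sides}(1), after translating we have $\hat a\in S$ and $|\pi(x)-q|\ge96E$, where $q=\pi(\hat a)$. The hyperplane $\hat a'$ is attached to $1$, and its height is within $2$ of $q$.

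\textbf{Case 1: $\hat a'\in S$.} Comparing heights shows that both hyperplanes are in $F$, and that $t=\pi(x)\ge96E$. If $|t-jD|>3E$ for all $1\le j\le m$, then $a$ and $a'$ belong to the same $\sigma_i$ by Lemma \ref{lem_sides}(3). Otherwise $|t-jD|\le3E$ for a unique such $j$. Whichever of $a,a'$ is not bounded by $\hat h_j$ then belongs to both $\sigma_{j-1}$ and $\sigma_j$, by the same lemma. At most one of them is bounded by $\hat h_j$, and that one belongs to $\sigma_{j-1}$ or to $\sigma_j$. So $a$ and $a'$ lie in a common centered orientation, and are compatible.

\textbf{Case 2: $\hat a'\notin S$.} By Lemma \ref{lem_sides}(2), $x\in a'$. The hyperplane $\hat a'$ crosses neither $\{\pi\ge q+3\}$ nor $\{\pi\le q-4\}$, and $x$ lies in one of these sets. So $a'$ contains $x_{q+3}$ or $x_{q-4}$, and $d(x_q,a')\le4L$. If $\hat a$ is one of the $\hat k_j$, then $x_q\in\C(\hat a)$, and so $d(a,a')\le4L+1\le r$.

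Suppose instead that $\hat a\in F$, so that $x\in c_N$. If $b_N\in a'$, then $a'$ belongs to every $\sigma_j$, because $\hat a'$ is never reversed. As $a$ belongs to some $\sigma_j$, the two are compatible. If $b_N\notin a'$, then $\hat a'$ crosses $c_N$. So $\pi(\hat a')\ge N$ and $N-2\le q\le N$. Having height greater than $N-9$, the hyperplane $\hat a$ separates $o$ from $b_N$. It does not cross $\{\pi\le q-2\}$, so it separates $x_{q-2}$ from $b_N$. Both of these vertices are within $3L$ of $x_q$, and one of them is in $a$. Hence $d(a,a')\le7L=r$.
\end{proof}

Conversely, every compatible choice of sides is realized along some tube.

\begin{proposition}\label{prop_visible}
Let $a_1,\dots,a_n$ be pairwise compatible halfspaces whose hyperplanes are distinct and pairwise close, with $n\geq1$. Then $\bar a_1\cap\dots\cap\bar a_n$ contains a halfspace of $X$.
\end{proposition}

\begin{proof}
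The set $\bigcap_ia_i^{+r}$ is nonempty by Helly's property, and is not all of $X$ since $X$ is essential. Choose a vertex $y$ in it with a neighbor outside it. Then $y\in a_l^{+r}\setminus a_l$ for some $l$. After translating, $y$ lies in the $R_1$--ball about $o$, and $\hat a_l$ is dual to an edge in the $R_0$--ball. So every $\hat a_i$ is attached to $1$ and has height at most $R_0+3<N$.

Change $\alpha_y$ on the hyperplanes $\hat a_i$, where necessary, so that it contains every $a_i$. The result is centered at $y$, so it equals some $\sigma_j$. Put $t=jD+D/2<M$ and let $x$ be any vertex of height $t$. If $\hat a_i\in F$, then $x\in\bar a_i$ by Lemma \ref{lem_sides}(3). Otherwise $\hat a_i\notin S$ and $a_i\in\sigma_0$, that is, $b_N\in a_i$. Since $\hat a_i$ does not cross $c_N$, we get $x\in a_i$, and so $x\in\bar a_i$ by Lemma \ref{lem_sides}(2).

Thus every $\bar a_i$ contains $\pi^{-1}(t)$. This set contains the halfspace $w_tsc$ for any letter $s\ne s_{t+1}$.
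\end{proof}

To apply these propositions we need to find close hyperplanes in the walls of a long cage.

\begin{lemma}\label{lem_stabilizer}
If a subgroup $H\le G$ preserves each of two distinct walls $W$ and $W'$, then $H$ preserves a hyperplane in $W$.
\end{lemma}

\begin{proof}
Let $T$ be the bipartite graph whose vertices are the members of $W$ and the elements $g$ with $W\cap gS\neq\emptyset$, where $\hat e$ is joined to $g$ if $\hat e\in gS$. By Lemma \ref{lem_wall_tube}(1), the paths without backtracking between hyperplanes are the routes in $W$. So $T$ is a tree, by Lemma \ref{lem_route}(3). The group $H$ acts on $T$, and acts freely on the vertices of the second kind. Thus a nontrivial elliptic element fixes exactly one vertex, which is a hyperplane. The product of two elliptic elements with disjoint fixed sets is hyperbolic. So it suffices to show that no $z\in H$ is hyperbolic on $T$.

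Suppose $z$ translates along the axis $\dots,\hat e_0,g,\hat e_1,\dots$. Choose $\hat e'\in W'$ and vertices $x\in\C(\hat e_0)$ and $x'\in\C(\hat e')$. Since $z$ has infinite order, $[z^nx,z^nx']$ contains none of the vertices $gb_i$ when $|n|$ is large. Then $|\pi_g(z^nx)-\pi_g(z^nx')|\le1$ by Lemma \ref{lem_height}(3), and so $|\pi_g(z^n\hat e_0)-\pi_g(z^n\hat e')|\le3\le E$. Using both signs of $n$ and Lemma \ref{lem_route}(2), we see that $\pi_g(W')$ has values within $3E$ of each of $\pi_g(\hat e_0)$ and $\pi_g(\hat e_1)$.

By Lemma \ref{lem_wall_tube}, $W'$ meets $gS$, and $\pi_g(W'\cap gS)$ has values within $5E$ of each of these two numbers. One of $\hat e_0,\hat e_1$ has the form $g\hat k_j$, and it is the only member of $gS$ on which $\pi_g$ is within $5E$ of $jD$. So it belongs to $W'$, contradicting $W\neq W'$.
\end{proof}

We now drop the standing assumptions and prove the main result.

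\begin{theorem}\label{thm_main}
Let $G$ act geometrically on an essential, irreducible CAT(0) cube complex $X$. Then $G$ acts geometrically on an essential, irreducible CAT(0) cube complex $\bar X$ such that $\partial\bar X=B(\bar X)$. Moreover, there is a $G$--equivariant quasi-isometry from $X$ to $\bar X$.
\end{theorem}

\begin{proof}
It is enough to find a geometric action on an essential complex with $\partial\bar X=B(\bar X)$. Irreducibility then follows from Section \ref{sss_rank}. The quasi-isometry is obtained by sending each open cube of $X$, equivariantly, to a point of $\bar X$ fixed by its finite stabilizer.

If all hyperplanes of $X$ are bounded, there are no long cages, and $\bar X=X$ works by Theorem \ref{thm_char}. Otherwise let $R$ be the subgroup of Lemma \ref{lem_radical}. We first reduce to the case that $R$ is trivial.

The group $R$ fixes a vertex of the cubical subdivision of $X$. Being normal, it fixes the $G$--orbit $V$ of this vertex pointwise. Consider the walls on $V$ induced by the hyperplanes of the subdivision. Nested halfspaces whose hyperplanes are far apart induce different walls, and a long geodesic crosses a long nested sequence. This gives condition (1) of Lemma \ref{lem_walls}. Each halfspace $h$ meets $V$, and there are finitely many orbits of oriented edges, so $h$ lies in a uniform neighborhood of $h\cap V$. This gives condition (2). Hence $G/R$ acts geometrically on the dual complex, and so on its essential core, which is irreducible by Section \ref{sss_rank}. The group $G/R$ has no nontrivial finite normal subgroup, and it suffices to prove the theorem for this action.

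We may thus assume that $X$ has an unbounded hyperplane and that $R$ is trivial. Let $\bar X$ be the complex of Section \ref{sec_joining}, on which $G$ acts geometrically. By Proposition \ref{prop_visible} with $n=1$, each side of a wall contains a halfspace of $X$. Taking complements, each side is contained in a halfspace of $X$. By Lemma \ref{lem_supply}(1), every halfspace of $X$ therefore contains a side. It follows that every side contains an infinite descending sequence of sides, so $\bar X$ is essential.

Let $K=\{A_1,\dots,A_n\}$ be a long cage in $\bar X$. We view its members as pairwise intersecting sides of distinct walls $W_1,\dots,W_n$. By Theorem \ref{thm_char} and the last paragraph, it suffices to find a halfspace of $X$ in $\bigcap_iA_i$. This has been done for $n=1$, so let $n\ge2$.

The intersection of the positive carriers contains infinitely many vertices of one $G$--orbit, and only finitely many hyperplanes are adjacent to a vertex. So an infinite subgroup $H\le G$ preserves each $A_i$. By Lemma \ref{lem_stabilizer}, $H$ preserves a hyperplane $\hat a_i\in W_i$ for each $i$, which we orient so that $A_i=\bar a_i$. Then $H$ preserves $a_i$ too. These hyperplanes are pairwise close, for otherwise $H$ would fix a vertex $b(u,v)$. By Proposition \ref{prop_compatible} the $a_i$ are pairwise compatible, and Proposition \ref{prop_visible} provides the required halfspace.
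\end{proof}

\begin{corollary}\label{cor_groups}
Let $G$ act geometrically on some CAT(0) cube complex, and suppose $G$ is not virtually cyclic. The following are equivalent:
\begin{enumerate}
\item $G$ is acylindrically hyperbolic.
\item $G$ acts geometrically on a CAT(0) cube complex $X$ with $\partial X=B(X)$.
\item $G$ acts geometrically on a CAT(0) cube complex $X$ so that every $G$--orbit in $\partial X$ is dense.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). The essential core of the given complex is irreducible by Section \ref{sss_rank}, so Theorem \ref{thm_main} gives (2). The complex $\bar X$ contains a Morse line and is not quasi-isometric to a line, so it is non-Euclidean. By \cite{NS}, the action on $B(\bar X)$ is minimal. This gives (3).

Assume (2) or (3). By Lemma \ref{lem_core} we may take $X$ essential. Let $X=X_1\times\dots\times X_n$ be its canonical decomposition into irreducible factors \cite[Proposition 2.6]{CS}. The set $\partial X_1\times\dots\times\partial X_n$ is nonempty, closed and invariant, and it contains every non-terminating ultrafilter. If $n\ge2$, it is a proper subset of $\partial X$. So $n=1$, and (1) follows from Section \ref{sss_rank}.
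\end{proof}

\section{$2$--dimensional CAT(0) Cube Complexes}\label{sec_example}

In this section we construct a group which has essentially one cubulation of dimension two, and show that this cubulation has $\partial X\neq B(X)$. The argument uses fixed sets of finite subgroups. For related rigidity results on graph products of finite groups, see \cite{FLS}.

\subsection{The example}

We use a graph of Greenwood--Gleason \cite{GG}. Let
\[Q=\{\pm1,\pm4,\pm10,\pm16,\pm18\}\]
be the group of nonzero fourth powers in $\mathbb F_{41}$. Let $\Gamma$ have vertex set $\mathbb F_{41}$, with $s$ and $t$ adjacent if $s-t\in Q$. We have
\[1+Q=\{0,2,-3,5,-9,11,-15,17,-17,19\}.\]
This set misses $Q$, and its elements $2,-3,17$ represent the other three cosets of $Q$. So $\Gamma$ has no triangles, and any two non-adjacent vertices have a common neighbor. As $\Gamma$ has a cycle of length $41$, it is not bipartite, and hence is not a join.

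The element $10$ has order $5$ in $Q$. The maps $x\mapsto10^ix+j$ form a group $\Lambda$ of order $205$, which acts on $\Gamma$ and is transitive on vertices. The stabilizers $\Lambda_s$ of the vertices are distinct subgroups of order $5$, so any two of them generate $\Lambda$.

Let $G_0$ be the graph product over $\Gamma$ of groups $P_s\cong\mathbb Z/3$, and let $G=G_0\rtimes\Lambda$, where $\Lambda$ permutes the generators. Then $G$ acts geometrically on the Davis complex $X$ of $G_0$, which is a CAT(0) square complex \cite{Dav}. Its vertices are the cosets in $G_0$ of the subgroups $1$, $P_s$ and $P_sP_t$, for $s,t$ adjacent. A strict fundamental domain for $G_0$ is the \emph{chamber}, the union of the squares with vertices $1,P_s,P_sP_t,P_t$. The edges of the chamber that join $P_s$ to the vertices $P_sP_t$ form the \emph{$s$--mirror}. The $G_0$--stabilizer of a point of the chamber is generated by the $P_s$ whose mirrors contain it.

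The vertex links are $\Gamma$, $K_{3,10}$ and $K_{3,3}$. As $\Gamma$ is not a join, $X$ is irreducible. In each link every vertex has a non-neighbor, which is to say that $X$ has \emph{straight links}. In particular $X$ is essential \cite[Section 4]{Lev}. Let $X_n$ be the complex obtained by dividing each square of $X$ into an $n\times n$ grid.

\begin{lemma}\label{lem_Xn}
$\partial X_n\ne B(X_n)$ for every $n\ge1$.
\end{lemma}

\begin{proof}
Let $T$ be the union of the translates of the $s$--mirror under the subgroup generated by the $P_t$ with $t$ adjacent to $s$. This is an unbounded tree. At each of its vertices exactly three edges of $X_n$ leave $T$, and these span squares with precisely the edges of $T$ at that vertex. So there are three halfspaces with $\C^+(k_i)=T$ and $k_1\cap k_2\cap k_3=T$. By compactness, some point of $\partial X_n$ contains $k_1,k_2,k_3$. A non-terminating ultrafilter containing them would also contain some $k\subsetneq k_1$. But $k$ misses $\C^+(k_1)=T$, contrary to Helly's property.
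\end{proof}

\subsection{Rigidity in dimension two}

\begin{proposition}\label{prop_rigid}
If $G$ acts geometrically on a CAT(0) cube complex $Y$ of dimension at most $2$, then the essential core of $Y$ is isomorphic to some $X_n$.
\end{proposition}

\begin{proof}
Let $P\le G$ have odd order. It preserves a cube of $Y$, whose symmetry group is a $2$--group, so it fixes a vertex. Suppose $\hat h$ separates two vertices fixed by $P$. The $P$--translates of $\hat h$ separate the same two vertices and are equally far from each, so they pairwise intersect. There are thus at most two of them, and $P$ preserves $\hat h$ and its halfspaces. It follows that the set of vertices fixed by $P$ is convex.

Let $Y_s$ be the fixed set of $P_s$. Choose a vertex $v$ fixed by $\Lambda$ so that $n=d(v,Y_s)$ is as small as possible. This number does not depend on $s$, and is positive because $G$ fixes no vertex. Let $v_s$ be the gate of $v$ in $Y_s$, and let $\Hy_s$ be the set of $n$ hyperplanes separating $v$ from $Y_s$. The group $\Lambda_s$ fixes $v$ and $v_s$, so it preserves each member of $\Hy_s$.

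The sets $\Hy_s$ are pairwise disjoint. For otherwise some $\hat h\in\Hy_s\cap\Hy_t$ with $s\ne t$ is dual to an edge at $v$. It is preserved by $\langle\Lambda_s,\Lambda_t\rangle=\Lambda$. The other endpoint of that edge is then fixed by $\Lambda$ and is closer to $Y_s$, contrary to the choice of $v$.

Let $s$ and $t$ be adjacent. Then $Y_s\cap Y_t\neq\emptyset$, and we let $v_{st}$ be the gate of $v$ in this set. By Helly's property, the hyperplanes separating $v$ from $v_{st}$ are those of $\Hy_s\sqcup\Hy_t$. The four vertices $v,v_s,v_t,v_{st}$ show that every member of $\Hy_s$ intersects every member of $\Hy_t$. Since $\dim Y\le2$, the members of $\Hy_s$ are pairwise disjoint. So $[v,v_s]$ is a path of length $n$, and $[v,v_{st}]=[v,v_s]\times[v,v_t]$ is an $n\times n$ grid. Its side $[v_s,v_{st}]$ lies in $Y_s$ by convexity. These grids define a map from the subdivided chamber to $Y$ that takes each $s$--mirror into $Y_s$. It extends to a $G_0$--equivariant cubical map $\phi\colon X_n\to Y$.

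We check that $\phi$ is injective on the edges at a vertex $x$ of the chamber. Distinct edges of the chamber at $x$ map to edges dual to distinct hyperplanes. This suffices if $x$ lies on no mirror. If $x$ lies on the $s$--mirror, then one edge of the chamber at $x$ leaves this mirror, and its image leaves $Y_s$. The three $P_s$--translates of that edge therefore have distinct images, none contained in $Y_s$. All other edges at $x$ map into $Y_s$. They are either edges of the chamber or, when $x$ also lies on the $t$--mirror, the three edges obtained in the same way for $t$. This proves the claim.

Each vertex link of $X_n$ is $\Gamma$ or a complete bipartite graph, so any two non-adjacent vertices in it have a common neighbor. The links of $Y$ have no triangles. Hence $\phi$ embeds each link as a full subgraph. It is thus a local isometry, and so an embedding with convex image (see \cite{HW}). The image is essential, and $Y$ lies in a bounded neighborhood of it because $G_0$ acts cocompactly. So the hyperplanes of $Y$ with two deep halfspaces are exactly those that cross $\phi(X_n)$.
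\end{proof}

\begin{theorem}\label{thm_example}
The group $G$ acts geometrically on a $2$--dimensional, irreducible CAT(0) cube complex with straight links. Every CAT(0) cube complex $Y$ of dimension at most $2$ on which $G$ acts geometrically satisfies $\partial Y\ne B(Y)$.
\end{theorem}

\begin{proof}
The first statement holds for $X$. The second follows from Proposition \ref{prop_rigid} together with Lemmas \ref{lem_Xn} and \ref{lem_core}.
\end{proof}

\end{document}
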